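\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\numberwithin{equation}{section}

\title[Schemes satisfying Shapiro's Theorem: a short proof]{A short proof of the Almira--Oikhberg characterization of schemes satisfying Shapiro's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Approximation scheme, quasi-Banach space, lethargy theorem}
\subjclass[2020]{41A25, 41A65, 46A16}

\begin{abstract}
Almira and Oikhberg characterized the approximation schemes $(A_n)$ in a quasi-Banach space $X$ for which no rate of approximation is valid for all elements of $X$. When $X$ is a Banach space, they deduced from a theorem of Brudnyi that, for such a scheme and any $\{\varepsilon_n\}\searrow0$, some $x\in X$ has $dist(x,A_n)\geq\varepsilon_n$ for all $n$. We obtain both results from one short construction, which needs no category argument, no renorming and no earlier lethargy theorem. It also proves the second result in every quasi-Banach space.
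\end{abstract}

\maketitle

\section{Introduction and motivation}\label{intro}

Bernstein's Lethargy Theorem \cite{Be} says that the errors of best polynomial approximation of a continuous function on $[0,1]$ can be any non-increasing null sequence. To discuss its descendants, write $E(x,A)=\inf_{a\in A}\|x-a\|$ and $E(B,A)=\sup_{x\in B}E(x,A)$, and let $S(X)$ be the unit sphere of $X$. Sequences are indexed by $\N=\{0,1,\ldots\}$, and $\{\varepsilon_n\}\searrow0$ stands for a non-increasing null sequence.

Let $(X_n)$ be a strictly increasing chain of closed subspaces of a Banach space, and let $\{\varepsilon_n\}\searrow0$. Shapiro \cite{Sh} found an element $x$ with $E(x,X_n)\neq\mathbf{O}(\varepsilon_n)$, and Tjuriemskih \cite{Tj} found one with $E(x,X_n)\geq\varepsilon_n$ for all $n$. Sharper results are due to Borodin \cite{Bo} and Konyagin \cite{Ko}. Brudnyi \cite[Theorem 4.5.12]{BK} extended the lower estimate to a class of non-linear families in Banach spaces. A general framework for such questions goes back to Pietsch \cite{Pi}, among others. We use it in the form given in \cite{AO}.

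\begin{definition}\label{scheme}
A chain $A_0\subsetneq A_1\subsetneq\ldots$ of non-empty subsets of a quasi-Banach space $X$ is an {\it approximation scheme} if:
\begin{itemize}
\item[$(i)$] for each $n$ there is an index $K(n)\geq n$ with $A_n+A_n\subset A_{K(n)}$;
\item[$(ii)$] each $A_n$ is stable under multiplication by scalars;
\item[$(iii)$] the union of the sets $A_n$ is dense in $X$.
\end{itemize}
The scheme {\it satisfies Shapiro's Theorem} if, whenever $\{\varepsilon_n\}\searrow0$, some $x\in X$ has $E(x,A_n)\neq\mathbf{O}(\varepsilon_n)$.
\end{definition}

The main result of Almira and Oikhberg \cite[Theorem 2.2]{AO} gives two criteria for this property; the first also appears in \cite{Al}. Further criteria are added in \cite[Theorem 3.3 and Corollary 3.6]{AO}. Among them, for Banach spaces only, is the validity of Tjuriemskih's estimate.

Section~\ref{shapiro} contains a self-contained proof of all these equivalences, with no restriction to Banach spaces. It rests on the observation that, if $u$ is far from $A_{K(n)}$, then $x$ and $x+u$ cannot both be close to $A_n$. The idea of repeatedly keeping the better of two points is borrowed from Sokal's proof of the uniform boundedness theorem \cite{So}. Section~\ref{comparison} compares the argument with earlier ones, and Section~\ref{subspaces} applies it to subspaces.

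\section{Shapiro's Theorem}\label{shapiro}

Fix $C\geq1$ such that $\|x+y\|\leq C(\|x\|+\|y\|)$ for all $x,y\in X$, and put $d_n=E(S(X),A_n)$. By $(ii)$, we have $0\in A_n$ and $E(\lambda x,A_n)=|\lambda|E(x,A_n)$. Hence $1\geq d_0\geq d_1\geq\ldots\geq0$, and $E(x,A_n)\leq d_n\|x\|$ for every $x$.

\begin{theorem}\label{main}
For an approximation scheme $(A_n)$ in a quasi-Banach space $X$, the following six conditions are equivalent.
\begin{itemize}
\item[$(a)$] $(A_n)$ satisfies Shapiro's Theorem.
\item[$(b)$] For some $c>0$ and infinitely many $n$, there is $x_n\in X\setminus\overline{A_n}$ with $E(x_n,A_n)\leq cE(x_n,A_{K(n)})$.
\item[$(c)$] No $\{\varepsilon_n\}\searrow0$ satisfies $E(x,A_n)\leq\varepsilon_n\|x\|$ for all $x$ and $n$.
\item[$(d)$] $d_n=1$ for all $n$.
\item[$(e)$] $\inf_n d_n>0$.
\item[$(f)$] Whenever $\{\varepsilon_n\}\searrow0$, some $x\in X$ has $E(x,A_n)\geq\varepsilon_n$ for all $n$.
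\end{itemize}
\end{theorem}

Only one implication requires a construction.

\begin{lemma}\label{construction}
Condition $(d)$ implies condition $(f)$.
\end{lemma}

\begin{proof}
If $a,b\in A_n$, then $a-b\in A_{K(n)}$, and $u-(a-b)=(x+u-a)-(x-b)$. Therefore
\begin{equation}\label{two}
E(u,A_{K(n)})\leq C\big(E(x+u,A_n)+E(x,A_n)\big)\qquad(x,u\in X).
\end{equation}

We may assume $\varepsilon_0>0$. Put $M=9C^4$ and $r_k=\varepsilon_0M^{-k}$. For each $k\geq0$, choose $n_k$ with $\varepsilon_{n_k}\leq r_{k+1}$, and use $(d)$ to choose $u_k$ with
\begin{equation}\label{steps}
\|u_k\|=Mr_k,\qquad E(u_k,A_{K(n_k)})>6C^4r_k.
\end{equation}
Start from $x_{-1}=0$. By \eqref{two}, we can successively pick $x_k\in\{x_{k-1},\,x_{k-1}+u_k\}$ so that
\[
E(x_k,A_{n_k})>3C^3r_k .
\]
Since $\|x_{k+1}-x_k\|\leq Mr_{k+1}=r_k$ and $M\geq2C$, induction on $l-k$ gives
\[
\|x_l-x_k\|\leq C(r_k+2Cr_{k+1})\leq2Cr_k\qquad(l>k\geq0).
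\]
So $(x_k)$ converges to some $x$, and $\|x-x_k\|\leq\lim_l C(\|x-x_l\|+2Cr_k)=2C^2r_k$. It follows that
\[
E(x,A_{n_k})\geq C^{-1}E(x_k,A_{n_k})-\|x-x_k\|>3C^2r_k-2C^2r_k\geq r_k .
\]
Given $n$ with $\varepsilon_n>0$, take $k$ such that $r_{k+1}<\varepsilon_n\leq r_k$. Then $n<n_k$, whence $E(x,A_n)\geq E(x,A_{n_k})\geq r_k\geq\varepsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition $(f)$, applied to $\{\sqrt{\varepsilon_n}+2^{-n}\}$, gives $(a)$. Next, $a+A_n\subset A_{K(n)}$ for each $a\in A_n$, so
\begin{equation}\label{twice}
E(x,A_{K(n)})\leq\inf_{a\in A_n}E(x-a,A_n)\leq d_nE(x,A_n).
\end{equation}
In particular, $d_{K(n)}\leq d_n^2$. Thus $d=\lim_nd_n$ satisfies $d\leq d^2$, and is either $0$ or $1$.

If $d=0$, all six conditions fail. This is clear for $(d)$ and $(e)$. The sequence $\varepsilon_n=d_n$ refutes $(c)$ and $(a)$, so $(f)$ fails as well. By \eqref{twice}, condition $(b)$ would give $1\leq cd_n$ for infinitely many $n$, which is impossible.

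If $d=1$, all six conditions hold. Indeed, every $d_n$ equals $1$, which gives $(c)$, $(d)$ and $(e)$. Unit vectors $x_n$ with $E(x_n,A_{K(n)})>1/2$ give $(b)$ with $c=2$. Lemma~\ref{construction} gives $(f)$, and hence $(a)$.
\end{proof}

\begin{remark}
The proof does not use the density of $\bigcup_nA_n$, nor does it require $K$ to be monotone or the quasi-norm to be continuous. The element constructed satisfies $\|x\|\leq C(Mr_0+2C^2r_0)\leq11C^5\varepsilon_0$.
\end{remark}

\section{A comparison with earlier proofs}\label{comparison}

In \cite{AO}, conditions $(a)$ and $(f)$ are reached by separate routes. For $(a)$, the sequence $\{\varepsilon_n\}$ is first replaced by a majorant obeying a doubling condition adapted to $K$. The Baire Category Theorem is then applied to the sets $\{x:E(x,A_n)\leq m\varepsilon_n\text{ for all }n\}$, together with an estimate of their convex hulls. Aksoy and Almira \cite{AA} follow the same plan in $F$-spaces. An older approach of Almira and Del Toro, described in \cite[Section 2]{AO}, relies on the theory of generalized approximation spaces.

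For $(f)$, the argument of \cite{AO} passes to a convex majorant of $\{\varepsilon_n\}$ and to a subsequence of $(A_n)$, and then quotes Brudnyi's theorem. This is where $X$ has to be a Banach space. The restriction is kept when the theorem is restated in \cite{AO2} and \cite{AA}, and we have not found the quasi-Banach case of $(f)$ in the literature. Lemma~\ref{construction} replaces both routes. It also yields the lower estimate in Brudnyi's theorem, because his hypothesis $\inf_nE(S(X)\cap A_{n+1},A_n)>0$ implies $(e)$. His upper estimate along a subsequence plays no part in Theorem~\ref{main}, and is not reproved here.

The closest earlier argument is the gliding hump in \cite[Theorem 2.2]{AO2}, which gives $(e)\Rightarrow(a)$ without category and, like ours, sums a rapidly convergent series. There the space is renormed by the Aoki--Rolewicz theorem, and the summands are taken from the dense set $\bigcup_nA_n$. Each partial sum is located in the scheme by iterating $K$, and the next summand and index are chosen accordingly. Inequality \eqref{two} makes this bookkeeping unnecessary, since it holds for every $x$, wherever it lies. All the $n_k$ and $u_k$ are therefore fixed in advance, separately for each $k$, and one only decides whether to add $u_k$ or to skip it. The sizes of the steps form a fixed geometric progression, and this is what gives the bound at every index.

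The alternative $d\in\{0,1\}$ and the inequality $d_{K(n)}\leq d_n^2$ are due to Almira and Oikhberg \cite[Lemma 3.4 and Proposition 4.1]{AO}, and the pointwise form \eqref{twice} is implicit in their treatment of $(b)$. Here \eqref{twice} is made the starting point of the case analysis, so that it settles the alternative and condition $(b)$ together.

\section{Shapiro's Theorem for subspaces}\label{subspaces}

The steps $u_k$ need not belong to the scheme, so they can be drawn from a prescribed subspace. Below, errors are still measured in $X$, while $S(Y)$ is the unit sphere for the quasi-norm of $Y$.

\begin{theorem}\label{sub}
Let $(A_n)$ be an approximation scheme in a quasi-Banach space $X$, and let $Y\neq\{0\}$ be a quasi-Banach space continuously embedded in $X$. The following conditions are equivalent.
\begin{enumerate}
\item $\inf_nE(S(Y),A_n)>0$.
\item Whenever $\{\varepsilon_n\}\searrow0$, some $y\in Y$ has $E(y,A_n)\geq\varepsilon_n$ for all $n$.
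\item Whenever $\{\varepsilon_n\}\searrow0$, some $y\in Y$ has $E(y,A_n)\neq\mathbf{O}(\varepsilon_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Rescale $\|\cdot\|_Y$ so that it dominates $\|\cdot\|$, and enlarge $C$ so that it serves for both spaces. Fix $\gamma$ with $0<\gamma<\inf_nE(S(Y),A_n)\leq1$. Follow the proof of Lemma~\ref{construction} with $M=6C^4/\gamma\geq2C$. In \eqref{steps} we can now take $u_k\in Y$ with $\|u_k\|_Y=Mr_k$ and $E(u_k,A_{K(n_k)})>\gamma Mr_k=6C^4r_k$. The estimates of $x_l-x_k$ then hold in $Y$, so $(x_k)$ has a limit $x\in Y$ with $\|x-x_k\|\leq\|x-x_k\|_Y\leq2C^2r_k$. The rest of the proof is unchanged.

$(2)\Rightarrow(3)$: Apply (2) to $\{\sqrt{\varepsilon_n}+2^{-n}\}$.

$(3)\Rightarrow(1)$: If (1) fails, the sequence $\varepsilon_n=E(S(Y),A_n)$ refutes (3).
\end{proof}

\begin{remark}
The implication $(3)\Rightarrow(1)$, and its converse for closed $Y$, appear in \cite[Theorem 2.2]{AO2}. The non-closed example in \cite[Remark 2.3]{AO2} does not conflict with Theorem~\ref{sub}, as it concerns $S(X)\cap Y$ rather than $S(Y)$.
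\end{remark}

\end{document}
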